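\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{A sharp dichotomy for the number of endemic equilibria of a diffusive SIS epidemic model with mass-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many endemic equilibria (EE) the diffusive SIS model with mass-action transmission can have. For each transmission rate $\beta$ we find an explicit critical diffusion rate $d^*(\beta)<d_I$, which vanishes exactly when $\beta$ is constant. If $d_S\ge d^*(\beta)$, there is at most one EE, whatever the recovery rate and the population size. If $d_S<d^*(\beta)$, every positive integer occurs as the exact number of EE, with equilibria that are alternately stable and unstable. When $\beta$ is also free and $d_S<d_I$, arbitrarily many EE occur at every prescribed value $\RR_0>d_S/d_I$ of the basic reproduction number, and this range is optimal. The results hold on every smooth bounded domain.
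\end{abstract}

\section{Introduction}

Control measures against an infectious disease are usually designed to push the basic reproduction number (BRN) below one. The Susceptible-Infected-Susceptible (SIS) model on a single patch supports this practice: it has one endemic equilibrium (EE) if the BRN exceeds one, and none otherwise. Allen et al.\ \cite{Allen} showed that this threshold property survives population movement and spatial heterogeneity when transmission is frequency-dependent. The situation is different for the mass-action model of Deng and Wu \cite{DW},
\begin{equation}\label{e1}
\begin{cases}
S_t=d_S\Delta S+\gamma I-\beta SI & x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta SI-\gamma I & x\in\Omega,\ t>0,\\
0=\partial_{\vec n}S=\partial_{\vec n}I & x\in\partial\Omega,\ t>0,\\
N=\int_\Omega(S+I).
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a smooth bounded domain. The susceptible and infected densities $S$ and $I$ diffuse at rates $d_S,d_I>0$, and $N>0$ is the total population. The transmission rate $\beta$ and the recovery rate $\gamma$ are \emph{admissible}, by which we mean positive and H\"older continuous on $\overline\Omega$.

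Let $\RR_0$ be the BRN of \eqref{e1}. Deng and Wu proved that an EE exists if $\RR_0>1$, that it is unique if $d_S\ge d_I$, and that there is none for small $\RR_0$. Asymptotic profiles of EE were studied in \cite{CS0,PWZZ,WZ}. The closest work to ours is that of Castellano and Salako \cite{CS}, who discovered that uniqueness can fail. Their Theorem 2.1 provides a number $\RR_0^{\rm low}\in(0,1]$ such that there is no EE if $\RR_0\le\RR_0^{\rm low}$, while there are at least two if $\RR_0^{\rm low}<\RR_0<1$ and $d_S$ is small. For suitable coefficients and small $d_S$ they obtained at least three EE with $\RR_0>1$. They also proved uniqueness for $d_S>d_{\rm low}$, where $d_{\rm low}<d_I$. Both $\RR_0^{\rm low}$ and $d_{\rm low}$ are defined implicitly, through a branch of solutions of a nonlinear elliptic equation. Salako and Wu \cite{SW} found multiple EE in the corresponding patch model. To our knowledge, three is the largest number of EE of \eqref{e1} established in the literature.

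This leaves three questions. How many EE can \eqref{e1} have? How small must $d_S$ be for multiplicity to occur? Which values of $\RR_0$ allow it? We answer the first two for every given $\beta$ (Theorem \ref{T1}), and we compute the extreme values of $d_{\rm low}$ and $\RR_0^{\rm low}$ over all recovery rates (Proposition \ref{P1}). Theorem \ref{T2} answers the third.

We start from the reduction of the equilibrium problem to a family of logistic equations, due to \cite{CS0,CS}. Our main tool is a cubic integral inequality which holds along the whole branch and whose extremal functions are explicit. Our examples define $\gamma$ from a prescribed profile. This is a familiar device, used recently by Li, Song, Zhang and Zhou \cite{LSZZ} to destabilize the unique EE of the frequency-dependent model. A related oscillation phenomenon was found by Liang and Lou \cite{LL}: the total mass of a logistic steady state can have several local maxima as a function of the dispersal rate. The weights behind Theorem \ref{T2} are the optimal Hardy weights of Devyver, Fraas and Pinchover \cite{DFP}.

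The results are stated in Section \ref{S2}. Section \ref{S3} develops the tools and Section \ref{S4} gives the proofs. The Appendix constructs the coefficients needed for Theorem \ref{T2}.

\section{Main Results}\label{S2}

We write $\overline h$, $h_{\min}$ and $h_{\max}$ for the average, minimum and maximum of a function $h$ on $\overline\Omega$. The BRN of \eqref{e1} is
\begin{equation}\label{R0}
\RR_0=\frac{N}{|\Omega|\,l^*},\qquad\text{where}\quad
l^*=\min_{\xi\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega(d_I|\nabla\xi|^2+\gamma\xi^2)}{\int_\Omega\beta\xi^2}.
\end{equation}
An EE is a time-independent solution with $S,I>0$. We linearize \eqref{e1} at an EE on the space of perturbations with zero total mass. The EE is \emph{nondegenerate} if zero is not an eigenvalue, \emph{stable} if all eigenvalues have negative real part, and \emph{unstable} if some eigenvalue has positive real part. By the principle of linearized stability \cite{Henry}, a stable EE is locally asymptotically stable among solutions with the same $N$.

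For admissible $\beta$, define
\begin{equation}\label{M}
M(\beta)=\max\Big\{\overline v:\ 0\le v\in L^3(\Omega),\ \int_\Omega\beta v^2(v-1)\le0\Big\},\qquad
d^*(\beta)=d_I\Big(1-\frac1{M(\beta)}\Big).
\end{equation}
We show after Lemma \ref{L3} that the unique maximizer is
\begin{equation}\label{psi}
\psi_\beta=\frac13\Big(1+\sqrt{1+\frac{3}{A\beta}}\,\Big),
\end{equation}
where $A>0$ is the unique constant for which $\int_\Omega\beta\psi_\beta^2(\psi_\beta-1)=0$. Since $v\equiv1$ is allowed in \eqref{M}, it follows that $0\le d^*(\beta)<d_I$, and that $d^*(\beta)=0$ if and only if $\beta$ is constant.

\subsection{Multiplicity/uniqueness of EE for a given transmission rate}

\begin{tm}[Exact multiplicity of EE]\label{T1}
Fix $\Omega$, $d_S,d_I>0$ and an admissible $\beta$.
\begin{itemize}
\item[\rm(i)] Suppose that $d_S\ge d^*(\beta)$. Then, for every admissible $\gamma$ and every $N>0$, system \eqref{e1} has exactly one EE if $\RR_0>1$ and none if $\RR_0\le1$.
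\item[\rm(ii)] Suppose that $d_S<d^*(\beta)$. Then, for every integer $k\ge1$, there are an admissible $\gamma$ and $N>0$ such that \eqref{e1} has exactly $k$ EE. They are nondegenerate and can be labeled so that $I_1<\dots<I_k$ on $\overline\Omega$. The EE $(S_i,I_i)$ is stable if $k-i$ is even and unstable if $k-i$ is odd. Moreover, $\RR_0<1$ if $k$ is even and $\RR_0>1$ if $k$ is odd.
\end{itemize}
\end{tm}

Thus a constant transmission rate gives at most one EE for all values of the other parameters, whereas every nonconstant one allows any number of EE. In (ii), $\gamma$ is smooth if $\beta$ is. We also obtain optimal bounds for the two critical numbers of \cite{CS}, whose definitions are recalled in \eqref{low}.

\begin{prop}\label{P1}
Fix $\Omega$, $d_I>0$ and an admissible $\beta$. As $\gamma$ ranges over the admissible functions,
\[
\sup_\gamma d_{\rm low}=d^*(\beta)\qquad\text{and}\qquad\inf_\gamma\RR_0^{\rm low}=\overline\beta/\beta_{\max}.
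\]
\end{prop}

\begin{rk}
By scaling, $M(\beta)$ is the maximum of $(\overline\varphi)(\overline{\beta\varphi^2})/\overline{\beta\varphi^3}$ over positive continuous $\varphi$. In \cite{CS} this quotient, evaluated at the minimizer in \eqref{R0}, decides the direction of bifurcation at $\RR_0=1$. Part {\rm(i)} holds because its maximum controls the entire branch.
\end{rk}

\subsection{Multiplicity of EE for a given basic reproduction number}

We now prescribe $\RR_0$ and let both coefficients vary. By Theorem \ref{T1}-(i), only $d_S<d_I$ is of interest.

\begin{tm}[Optimal range of $\RR_0$]\label{T2}
Fix $\Omega$, $0<d_S<d_I$, $N>0$ and $\rho>0$.
\begin{itemize}
\item[\rm(i)] If $\rho\le d_S/d_I$, then \eqref{e1} has no EE for any admissible $\beta,\gamma$ with $\RR_0=\rho$.
\item[\rm(ii)] If $\rho>d_S/d_I$, then for every $k\ge1$ there are smooth positive $\beta,\gamma$ with $\RR_0=\rho$ such that \eqref{e1} has at least $k$ EE. If $\rho<1$ and $k$ is even, or if $\rho>1$ and $k$ is odd, they can be chosen so that there are exactly $k$ EE, all nondegenerate.
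\end{itemize}
\end{tm}

Part (i) is elementary (cf.\ \cite{DW}) and is included to show that (ii) is sharp. The parity condition is necessary when all EE are nondegenerate; see the comment after Lemma \ref{L6}. At $\rho=1$ we prove only the lower bound on the number of EE.

\subsection*{Conclusion.}
Multiplicity of EE in \eqref{e1} requires a heterogeneous transmission rate, and cannot be caused by heterogeneous recovery alone. For a given $\beta$ there is no intermediate regime: as soon as $d_S$ permits two EE, it permits any number of stable ones. For suitable $\beta$ this happens when susceptible individuals move only slightly more slowly than infected ones. The recovery rates in our examples vary strongly in space, and we make no claim about the global dynamics.

\section{Preliminary Results}\label{S3}

A dilation of $\Omega$, with the corresponding change of $d_S$, $d_I$ and $N$, does not affect the statements above. So we assume from now on that $|\Omega|=1$. We put $\delta=d_S/d_I$ and, when $\delta<1$, $c=1/(1-\delta)$. Below, $t$ denotes a parameter and no longer time. Consider
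\begin{equation}\label{log}
d_I\Delta U+(\beta(l-U)-\gamma)U=0\ \text{ in }\Omega,\qquad\partial_{\vec n}U=0\ \text{ on }\partial\Omega.
\end{equation}
The next lemma is \cite[Lemmas 3.2 and 3.3]{CS}, with $U^l=d_Ilu^l$ in the notation used there. That paper assumes that $\gamma/\beta$ is not constant; otherwise $U^l=l-\gamma/\beta$ and the same conclusions hold.

\begin{lem}\label{L1}
Problem \eqref{log} has a positive solution $U^l$ if and only if $l>l^*$. This solution is unique, satisfies $U^l<l$, depends smoothly on $l$, and tends to zero uniformly as $l\downarrow l^*$. Moreover, $U^l/l$ is strictly increasing in $l$. Set $U^l=0$ for $l\le l^*$, and
\[
F(l)=\int_\Omega U^l,\qquad\cN(l)=l-(1-\delta)F(l).
\]
Then the EE of \eqref{e1} are exactly the pairs $(l-U^l,\delta U^l)$ with $l>l^*$ and $\cN(l)=N$.
\end{lem}

In particular $\cN(l^*)=l^*$ and $\cN(l)\ge\min\{1,\delta\}\,l$. The critical numbers of \cite{CS} are
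\begin{equation}\label{low}
\RR_0^{\rm low}=\inf_{l\ge l^*}\frac{l-F(l)}{l^*},\qquad d_{\rm low}=d_I\Big(1-\frac{1}{\sup_{l>l^*}F'(l)}\Big).
\end{equation}
Write $U=U^l$, and let $\cA=-d_I\Delta+\gamma-\beta(l-2U)$ be the self-adjoint operator on $L^2(\Omega)$ with Neumann boundary conditions. In the sense of quadratic forms,
\begin{equation}\label{form}
\cA\ge\beta U.
\end{equation}
For $l>l^*$ this holds because the positive function $U$ lies in the kernel of $\cA-\beta U$. For $l\le l^*$ it follows from \eqref{R0}. For $l>l^*$, the function $V=\partial_lU^l\ge U/l>0$ satisfies $\cA V=\beta U$ and $F'(l)=\int_\Omega V$.

\begin{lem}\label{L2}
For every $l>l^*$,
\begin{equation}\label{cubic}
\int_\Omega\beta V^2(V-1)\le0,
\end{equation}
with equality only if $V\equiv1$. Consequently, with $C_\beta=(\overline\beta/\beta_{\min})^{1/3}$,
\begin{equation}\label{bounds}
\int_\Omega\beta V\le\overline\beta,\qquad\|V\|_{L^3}\le C_\beta,\qquad\|U\|_{L^3}\le C_\beta(l-l^*).
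\end{equation}
\end{lem}

\begin{proof}
The equations for $U$ and $V$ give
\[
d_I\,{\rm div}\big(U^2\nabla(V/U)\big)=d_I(U\Delta V-V\Delta U)=\beta U^2(V-1).
\]
Multiplying by $(V/U)^2$ and integrating, we obtain
\[
\int_\Omega\beta V^2(V-1)=-2d_I\int_\Omega UV\,|\nabla(V/U)|^2\le0.
\]
In case of equality $V/U$ is constant, and the first display gives $V\equiv1$. The first bound in \eqref{bounds} follows from $V-1\le V^2(V-1)$. The second follows from $\int\beta V^3\le\int\beta V^2\le(\int\beta V^3)^{2/3}\,\overline\beta^{\,1/3}$. Integrating it in $l$ gives the third.
\end{proof}

Next we solve the maximization problem \eqref{M}, together with a one-parameter deformation of it.

\begin{lem}\label{L3}
Let $D\subset\Omega$ be a subdomain and $p\ge1$. There is a unique $A>0$ such that the positive root $\psi=\psi_{p,D}(x)$ of
\begin{equation}\label{root}
A\beta\psi\big((p+2)\psi-(p+1)\big)=1
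\end{equation}
satisfies $\int_D\beta\psi^2(\psi-1)=0$. The function $\psi$ is H\"older continuous, $\psi>2/3$, and
\begin{equation}\label{cal}
\int_D\psi y+A\int_D\beta\psi^2y^{p+1}(1-\psi y)\le\int_D\psi\qquad\text{for all }0\le y\in L^{p+2}(D),
\end{equation}
with equality only if $y=1$ a.e. Furthermore, $\int_D\psi_{p,D}$ is continuous in $p$ and tends to $|D|$ as $p\to\infty$, and $\int_D\psi_{1,D}\to\int_\Omega\psi_{1,\Omega}$ as $|\Omega\setminus D|\to0$.
\end{lem}

\begin{proof}
As $A$ increases from $0$ to $\infty$, the root decreases from $\infty$ to $(p+1)/(p+2)\in[2/3,1)$. Since $s^2(s-1)$ is strictly increasing for $s\ge2/3$, the integral $\int_D\beta\psi^2(\psi-1)$ is strictly decreasing in $A$ and changes sign. This gives the existence and uniqueness of $A$, its continuity in $p$, and its convergence as $|\Omega\setminus D|\to0$. Also,
\[
\int_D\beta\psi^2(\psi-1)_+=\int_D\beta\psi^2(1-\psi)_+\le\frac{\overline\beta}{p+2},
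\]
so $\psi\to1$ in $L^1(D)$ as $p\to\infty$.

For fixed $x$, the derivative in $y$ of the integrand on the left of \eqref{cal} is
\[
\psi\big[1-A\beta\psi\,y^p\big((p+2)\psi y-(p+1)\big)\big].
\]
The function $y^p((p+2)\psi y-(p+1))$ is nonpositive up to its positive zero and strictly increasing afterwards. By \eqref{root}, the derivative is therefore positive for $0\le y<1$ and negative for $y>1$. Hence the integrand has a strict maximum at $y=1$, which proves \eqref{cal}.
\end{proof}

For $p=1$, $D=\Omega$ and $v=\psi y$, inequality \eqref{cal} reads $\int v\le\int\psi+A\int\beta v^2(v-1)$. So $\psi_{1,\Omega}$, which is the function \eqref{psi}, is the unique maximizer in \eqref{M}.

In the next two lemmas we assume that $d_S<d^*(\beta)$, that is, $1<c<M(\beta)$. By Lemma \ref{L3} we can fix a smooth connected open set $B$ with $\overline B\subset\Omega$ such that
\[
\int_B\psi_{1,B}>c\qquad\text{and}\qquad c':=1+C_\beta|\Omega\setminus B|^{2/3}<c.
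\]
We then fix $p>1$ such that $\psi:=\psi_{p,B}$ satisfies $\int_B\psi=c$. The function $\psi$ is not constant on $B$, since otherwise it would equal $1$ there and $c=|B|<1$. For $t>0$, consider the logistic problem
\begin{equation}\label{bulk}
-d_I\,{\rm div}(\psi^2\nabla z)=\beta\psi^2(t-\psi z)z\ \text{ in }B,\qquad\partial_{\vec n}z=0\ \text{ on }\partial B.
\end{equation}
By the standard theory it has a unique nonzero, nonnegative, bounded weak solution $z$. This solution is continuous, lies between $t/\psi_{\max}$ and $t/\psi_{\min}$, and depends smoothly on $t$. Put $F_B(t)=\int_B\psi z$ and $F_B(0)=0$.

\begin{lem}\label{L4}
We have $F_B(t)<ct$ for all $t>0$. Moreover, there is $a>0$ such that
\[
F_B(t)=ct-at^2+O(t^3),\qquad F_B'(t)=c-2at+O(t^2)\qquad\text{as }t\downarrow0.
\]
\end{lem}

\begin{proof}
Let $y=z/t$, $H(t)=\int_B\psi y=F_B(t)/t$ and $f(y)=\beta\psi^2(1-\psi y)y$. Then $-d_I\,{\rm div}(\psi^2\nabla y)=tf(y)$. Testing with $y^p$ and using \eqref{cal}, we get
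\begin{equation}\label{gap}
c-H(t)\ge\frac{Ad_Ip}{t}\int_B\psi^2y^{p-1}|\nabla y|^2.
\end{equation}
The right side is positive, because a constant $y$ would force $\psi y\equiv1$. This proves the first claim.

Let $\langle\cdot\rangle$ denote the average over $B$. For $g\in C(\overline B)$, let $\mathcal Kg$ be the weak Neumann solution of $-d_I\,{\rm div}(\psi^2\nabla u)=g-\langle g\rangle$ with zero average. The operator $\mathcal K$ is bounded from $C(\overline B)$ to $H^1(B)\cap C(\overline B)$. For $t>0$, the equation for $y$ is equivalent to
\[
y-\langle y\rangle-t\mathcal Kf(y)=0,\qquad\langle f(y)\rangle=0.
\]
This system is solved by $(t,y)=(0,1)$. Its derivative in $y$ at that point is $\xi\mapsto(\xi-\langle\xi\rangle,\langle f'(1)\xi\rangle)$, which is invertible because $\langle f'(1)\rangle=-\langle\beta\psi^3\rangle\ne0$. By the implicit function theorem and the uniqueness for \eqref{bulk}, $y$ and $H$ extend smoothly to $t=0$, with $y=1$ and $H=c$ there. Also $\nabla y/t\to\nabla\mathcal Kf(1)$ in $L^2(B)$. This limit is nonzero, since $f(1)\not\equiv0$ has zero average. Hence \eqref{gap} gives $a:=-H'(0)>0$, and the expansions follow from $F_B=tH$.
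\end{proof}

The next lemma shows that, by a choice of $\gamma$ alone, we can approximately add a convex piecewise linear function to $F_B$. Let $\Omega_0=B$ and $\tau_0=0$. Let $\Omega_1,\dots,\Omega_m$, $m\ge0$, be balls such that $\overline\Omega_0,\dots,\overline\Omega_m$ are disjoint subsets of $\Omega$, and let $\tau_1,\dots,\tau_m\ge0$. Set
\[
F_0(t)=F_B(t)+\sum_{j=1}^m|\Omega_j|\,(t-\tau_j)_+.
\]

\begin{lem}\label{L5}
For small $\eps>0$ there are admissible functions $\gamma_\eps$ and numbers $L_\eps\ge1/\eps$ with the following properties. Let $l^*_\eps$ be the value of $l^*$ for $\gamma=\gamma_\eps$, and let $U_\eps(t)$, $F_\eps(t)$, $\cA_\eps(t)$ denote $U$, $F$, $\cA$ for $\gamma=\gamma_\eps$ and $l=L_\eps+t$.
\begin{itemize}
\item[\rm(i)] As $\eps\to0$, we have $0\le l_\eps^*-L_\eps\to0$, $F_\eps\to F_0$ locally uniformly on $[0,\infty)$, and $F_\eps'\to F_0'$ locally uniformly on $G:=(0,\infty)\setminus\{\tau_1,\dots,\tau_m\}$.
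\item[\rm(ii)] If $t_\eps\to t\in G$, then for small $\eps$,
\[
\|\beta U_\eps(t_\eps)\|_\infty\le C_0t\qquad\text{and}\qquad\cA_\eps(t_\eps)\ge C_0^{-1}\min_{0\le j\le m}|t-\tau_j|,
\]
where $C_0\ge1$ depends only on $\beta$ and $\psi$.
\item[\rm(iii)] There is $T>0$ such that $F_\eps(t)\le c't$ for all $t\ge T$ and all small $\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\psi_0=\psi$, $\psi_j=1$ for $j\ge1$, and $E=\Omega\setminus\bigcup_j\Omega_j$. Let $z_0(t)$ be the solution of \eqref{bulk}, with $z_0(0)=0$, and let $z_j(t)=(t-\tau_j)_+$ for $j\ge1$. Thus $F_0=\sum_j\int_{\Omega_j}\psi_jz_j$.

\smallskip
\noindent{\bf Step 1. The coefficients.} Choose a smooth function $\varphi=\varphi_\eps$, constant near $\partial\Omega$, with
\[
0<\varphi\le\psi_{\max}+1,\qquad|\varphi-\psi_j|\le\eps\ \text{ on }\Omega_j,\qquad\int_E\varphi^2\le\eps^2.
\]
For this, mollify, cut off in a thin layer outside the sets $\Omega_j$, and add a small constant. Using thin layers inside the sets $\Omega_j$, choose a smooth function $q=q_\eps$ with
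\[
q=1/\eps\ \text{ on }E,\qquad q\ge\tau_j\ \text{ on }\Omega_j,\qquad\|q-\tau_j\|_{L^2(\Omega_j)}\le\eps.
\]
Define
\[
\gamma_\eps=\beta(L_\eps+q)+d_I\frac{\Delta\varphi}{\varphi},
\]
with $L_\eps\ge1/\eps$ so large that $\gamma_\eps>0$. For $\xi\in H^1(\Omega)$, integration by parts gives
\[
\int_\Omega\big[d_I|\nabla(\varphi\xi)|^2+(\gamma_\eps-L_\eps\beta)(\varphi\xi)^2\big]=\int_\Omega\varphi^2\big[d_I|\nabla\xi|^2+\beta q\xi^2\big]\ge0.
\]
Hence $l_\eps^*\ge L_\eps$. With $U=U_\eps(t)$, the bilinear form of $\cA_\eps(t)$ at $(\varphi\zeta,\varphi\xi)$ is
\[
Q_\eps(\zeta,\xi)=\int_\Omega\varphi^2\big[d_I\nabla\zeta\cdot\nabla\xi+\beta(q-t+2U)\zeta\xi\big],
\]
and $z=U/\varphi$ satisfies
\begin{equation}\label{weak}
d_I\int_\Omega\varphi^2\nabla z\cdot\nabla\xi=\int_\Omega\beta\varphi^2(t-q-\varphi z)z\xi\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
For $0<t\le1/\eps$ the constant $2t$ is a supersolution of \eqref{weak}, since $q\ge t$ on $E$ and $\varphi\ge1/2$ elsewhere. This and the choice $\xi=z$ give
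\begin{equation}\label{est}
0\le z\le2t\quad(0\le t\le1/\eps),\qquad d_I\int_\Omega\varphi^2|\nabla z|^2\le t\int_\Omega\beta U^2\quad(t\ge0).
\end{equation}
In particular, the first estimate in (ii) holds.

\smallskip
\noindent{\bf Step 2. Convergence of $F_\eps$.} Let $\eps\to0$ and evaluate everything at $t_\eps\to t\ge0$. By \eqref{est}, along a subsequence $z$ converges weakly in $H^1(\Omega_j)$ and strongly in $L^2(\Omega_j)$ to a bounded function $\hat z_j\ge0$. For smooth $\xi$, the integrals over $E$ in \eqref{weak} are $O(\eps)$. The sets $\overline\Omega_j$ are disjoint, so $\hat z_j$ is a weak Neumann solution of
\[
-d_I\,{\rm div}(\psi_j^2\nabla\hat z_j)=\beta\psi_j^2(t-\tau_j-\psi_j\hat z_j)\hat z_j\quad\text{in }\Omega_j.
\]
If $t\le\tau_j$, integration gives $\hat z_j=0$. If $t>\tau_j$, test \eqref{form} on $\varphi\xi$, where $\xi$ is smooth, equals $1$ on $\Omega_j$, and vanishes on the other sets $\Omega_i$. In the limit,
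\[
\int_{\Omega_j}\beta\psi_j^2(\tau_j-t+\psi_j\hat z_j)\ge0,
\]
so $\hat z_j\not\equiv0$. In both cases $\hat z_j=z_j(t)$, by uniqueness. Since $\int_EU=O(\eps)$, we conclude that $F_\eps(t_\eps)\to F_0(t)$. As $F_0(t)>0$ for all $t>0$, it also follows that $l_\eps^*-L_\eps\to0$.

\smallskip
\noindent{\bf Step 3. The linearized problem.} Now let $t\in G$, and define
\[
Q_j(\zeta,\xi)=\int_{\Omega_j}\psi_j^2\big[d_I\nabla\zeta\cdot\nabla\xi+\beta(\tau_j-t+2\psi_jz_j)\zeta\xi\big].
\]
We have
\begin{equation}\label{coer}
Q_j(\xi,\xi)\ge\beta_{\min}\frac{\psi_{\min}}{\psi_{\max}}\,|t-\tau_j|\int_{\Omega_j}\psi_j^2\xi^2.
\end{equation}
For $j\ge1$ this is immediate, since $\tau_j-t+2z_j=|t-\tau_j|$. For $j=0$ it follows from the analogue of \eqref{form} for \eqref{bulk} and from $z_0\ge t/\psi_{\max}$.

The function $\zeta=V/\varphi$ satisfies $Q_\eps(\zeta,\xi)=\int_\Omega\beta\varphi^2z\xi$ for all $\xi\in H^1(\Omega)$. Taking $\xi=\zeta$ and using \eqref{bounds}, we get
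\begin{equation}\label{en}
\int_\Omega\varphi^2\big[|\nabla\zeta|^2+(1+q)\zeta^2\big]\le C.
\end{equation}
So $\zeta$ is bounded in each $H^1(\Omega_j)$, and $\int_E\varphi^2\zeta^2\le C\eps$. For smooth $\xi$, the Cauchy--Schwarz inequality shows that the integrals over $E$ in the equation for $\zeta$ are $O(\eps^{1/2})$. Every weak limit $\zeta_j$ therefore solves $Q_j(\zeta_j,\xi)=\int_{\Omega_j}\beta\psi_j^2z_j\xi$. By \eqref{coer}, the only solution is $\partial_tz_j$. Hence $F_\eps'(t_\eps)\to F_0'(t)$, which completes (i).

Next, let $\varphi\zeta$ instead denote the $L^2$-normalized principal eigenfunction of $\cA_\eps(t_\eps)$. Along any subsequence on which the principal eigenvalue $Q_\eps(\zeta,\zeta)$ is bounded, \eqref{en} holds again. So the limits $\zeta_j$ satisfy $\sum_j\int_{\Omega_j}\psi_j^2\zeta_j^2=1$. Since $q\ge t_\eps$ on $E$ and $q\ge\tau_j$ on $\Omega_j$, lower semicontinuity gives $\liminf Q_\eps(\zeta,\zeta)\ge\sum_jQ_j(\zeta_j,\zeta_j)$. With \eqref{coer}, this proves the second estimate in (ii).

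\smallskip
\noindent{\bf Step 4. Large $t$.} Take any sequences $\eps\to0$ and $t\to\infty$, and put $W=U/t$. By \eqref{bounds} and $l^*_\eps\ge L_\eps$, we have $\|W\|_{L^3}\le C_\beta$. So we may assume that $W\rightharpoonup W_\infty$ in $L^3(\Omega)$. For $0\le\xi\in C_c^\infty(B)$, \eqref{weak} and \eqref{est} give
\[
\int_B\beta\varphi\,W(W-1)\xi\le-\frac{d_I}{t^2}\int_B\varphi^2\nabla z\cdot\nabla\xi=O(t^{-1/2}).
\]
By weak lower semicontinuity, $W_\infty^2\le W_\infty$ a.e.\ in $B$. Therefore
\[
\lim\frac{F_\eps(t)}{t}=\int_\Omega W_\infty\le|B|+C_\beta|\Omega\setminus B|^{2/3}<c'.
\]
Since the sequences were arbitrary, (iii) follows.
\end{proof}

Our last lemma relates the stability of an EE to the slope of $F$.

\begin{lem}\label{L6}
Let $\delta<1$, and consider the EE corresponding to some $l>l^*$.
\begin{itemize}
\item[\rm(i)] It is nondegenerate if and only if $F'(l)\ne c$, and it is unstable if $F'(l)>c$.
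\item[\rm(ii)] For each $K\ge1$ there is $\mu_0>0$, depending only on $K,\Omega,d_S,d_I$, such that the EE is stable whenever
\[
F'(l)<c,\qquad\mu:=\|\beta U\|_\infty\le\mu_0,\qquad\cA\ge\mu/K.
\]
\end{itemize}
\end{lem}

\begin{proof}
The eigenvalue problem, with Neumann conditions and $\int_\Omega(\chi+\phi)=0$, is
\[
\lambda\chi=d_S\Delta\chi-(\beta S-\gamma)\phi-\beta I\chi,\qquad\lambda\phi=d_I\Delta\phi+(\beta S-\gamma)\phi+\beta I\chi.
\]
In terms of $\kappa=\delta\chi+\phi$, it becomes
\[
(\lambda+\cA)\phi=\beta U\kappa,\qquad(\lambda-d_S\Delta)\kappa=\lambda\phi/c,\qquad\int_\Omega\kappa=\frac1c\int_\Omega\phi.
\]
For ${\rm Re}\,\lambda\ge0$, let $R_\lambda=(\lambda+\cA)^{-1}$ and $P_\lambda=\lambda(\lambda-d_S\Delta)^{-1}$, with $P_0\phi=\int_\Omega\phi$. Such a $\lambda$ is an eigenvalue if and only if there is $\phi\ne0$ with
\begin{equation}\label{red}
c\,\phi=R_\lambda(\beta U\,P_\lambda\phi).
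\end{equation}
All norms in the rest of the proof refer to $L^2(\Omega)$. Expanding in Neumann eigenfunctions, we see that $\|P_\lambda\|\le1$ and $\|P_\lambda-P_0\|\le|\lambda|/(d_S\lambda_1)$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$.

(i) At $\lambda=0$ the operator on the right of \eqref{red} is $\phi\mapsto V\int_\Omega\phi$, whose only nonzero eigenvalue is $F'(l)$. This proves the first claim. For real $\lambda\ge0$ the operator is compact, positivity preserving and norm continuous in $\lambda$, so its spectral radius is continuous. The radius tends to zero as $\lambda\to\infty$. If $F'(l)>c$, it therefore equals $c$ at some $\lambda>0$, and the Krein--Rutman theorem gives a solution of \eqref{red}.

(ii) Suppose that $\lambda=\mu\omega$ is an eigenvalue with ${\rm Re}\,\omega\ge0$. Below, $C$ depends only on $K,\Omega,d_S,d_I$. Since $\mu\|R_\lambda\|\le\min\{K,1/|\omega|\}$, equation \eqref{red} gives $|\omega|\le1$ and
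\[
\big\|c\,\phi-(P_0\phi)R_\lambda(\beta U)\big\|\le C\mu|\omega|\,\|\phi\|.
\]
As $\|R_\lambda(\beta U)\|\le K$, for small $\mu$ this implies $\|\phi\|\le C|P_0\phi|$. Integrating over $\Omega$ and dividing by $|P_0\phi|$, we get
\begin{equation}\label{lap}
\Big|c-\int_0^\infty e^{-\omega s}h(s)\,ds\Big|\le C\mu|\omega|,\qquad\text{where}\quad h(s)=\frac1\mu\int_\Omega e^{-s\cA/\mu}(\beta U).
\end{equation}
Here $0\le h(s)\le e^{-s/K}$ and $\int_0^\infty h=F'(l)<c$. In particular $\omega\ne0$.

If (ii) were false, there would be a sequence of such triples $(\mu_j,\omega_j,h_j)$ with $\mu_j\to0$. We may assume that $\omega_j\to\omega$ and that $h_j\to h$ weakly$^*$ in $L^\infty(0,\infty)$. By \eqref{lap} and the exponential bound, $\int e^{-\omega s}h=c\ge\int h$. So $h\not\equiv0$ and $\int(1-{\rm Re}\,e^{-\omega s})h\le0$, which forces $\omega=0$. Now
\[
c-\int e^{-\omega_js}h_j=\Big(c-\int h_j\Big)+\omega_j\int sh_j+O(|\omega_j|^2).
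\]
The first term is positive and ${\rm Re}\,\omega_j\ge0$. Hence the modulus of this expression is at least $|\omega_j|\big(\int sh+o(1)\big)$, which contradicts \eqref{lap}.
\end{proof}

By (i), nondegenerate EE correspond to simple roots of $\cN(l)=N$. Recall that $\cN(l^*)=l^*$ and that $\cN(l)\to\infty$ as $l\to\infty$. So if all EE are nondegenerate, their number is even for $\RR_0<1$ and odd for $\RR_0>1$.

\section{Proofs of Main Results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Lemma \ref{L1} it suffices to show that $\cN'=1-(1-\delta)F'>0$ on $(l^*,\infty)$. This is clear if $\delta\ge1$, so let $\delta<1$. The hypothesis says that $(1-\delta)M(\beta)\le1$, and \eqref{cubic} gives $F'\le M(\beta)$. If $\cN'(l)=0$, both inequalities are equalities. The second equality gives $V=\psi_\beta$, so equality holds in \eqref{cubic} and $V\equiv1$. Then $M(\beta)=1$, and the first equality gives $\delta=0$, a contradiction.

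\smallskip
(ii) We use $B$, $\psi$, $c'$ and $a$ from Section \ref{S3}. Lemma \ref{L5} with $m=0$ shows that $F_B(t)\le c't$ for large $t$. Together with Lemma \ref{L4}, this gives $a_1\in(0,a]$ such that
\begin{equation}\label{glob}
ct-F_B(t)\ge a_1t\min\{t,1\}\qquad\text{for all }t\ge0.
\end{equation}

\noindent{\bf Step 1. A limit equation with exactly $k$ roots.} Let $s_0=0$ if $k$ is odd and $s_0=1/2$ if $k$ is even, and put
\[
\Lambda=\{s_0,\,s_0+1,\,\dots,\,(k-1)/2\}.
\]
Let $\sigma>0$ be small. To each $b\in\Lambda\setminus\{0\}$ we assign a ball $\Omega_j$ of measure $2a\sigma\min\{b,1\}$ and the number $\tau_j=(b-\frac12)\sigma$. The total measure of the balls is $(k-1)a\sigma$, so they fit into $\Omega\setminus\overline B$ with disjoint closures. Set
\[
g(t)=ct-F_0(t),\qquad\nu=a\sigma^2\big(\tfrac1{16}-s_0^2\big),\qquad K_1=ka/a_1\ge k.
\]
Note that $\nu>0$ for odd $k$ and $\nu<0$ for even $k$. If $K_1\sigma\le1$ and $t\ge K_1\sigma$, then \eqref{glob} gives
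\[
g(t)\ge a_1K_1\sigma t-(k-1)a\sigma t=a\sigma t>\nu.
\]
For smaller $t$ we use the identity
\[
s^2-\sum_{b\in\Lambda\setminus\{0\}}2\min\{b,1\}\big(s-b+\tfrac12\big)_+={\rm dist}(s,\Lambda)^2-s_0^2\qquad(s\ge0),
\]
which is checked on the successive intervals between the points $b-\frac12$. With Lemma \ref{L4}, it yields
\[
\frac{g(\sigma s)-\nu}{a\sigma^2}={\rm dist}(s,\Lambda)^2-\frac1{16}+e_\sigma(s),\qquad\text{where }\|e_\sigma\|_{C^1([0,K_1])}\to0\ \text{ as }\sigma\to0.
\]
The nonnegative zeros of ${\rm dist}(s,\Lambda)^2-\frac1{16}$ are $(2i-1)/4$ for $1\le i\le k$. The function is smooth near them, with slopes $(-1)^{k-i}/2$. All $\tau_j$ are integer multiples of $\sigma/2$. So for small $\sigma$, the equation $g=\nu$ has exactly $k$ roots $t_1<\dots<t_k$ in $[0,\infty)$, and
\begin{equation}\label{roots}
(-1)^{k-i}g'(t_i)>0,\qquad t_i\le k\sigma,\qquad\min_{0\le j\le m}|t_i-\tau_j|\ge\sigma/8.
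\end{equation}
Let $\mu_0$ be given by Lemma \ref{L6} for $K=8kC_0^2$. Since $C_0$ does not depend on $\sigma$, we can fix $\sigma$ so small that also $C_0k\sigma\le\mu_0$.

\smallskip
\noindent{\bf Step 2. Counting the EE.} Take $\gamma=\gamma_\eps$ from Lemma \ref{L5} and $N=L_\eps+\nu/c$, which is positive for small $\eps$. By Lemma \ref{L1}, the EE correspond to the solutions $t>l_\eps^*-L_\eps$ of
\[
ct-F_\eps(t)=\nu.
\]
Enlarge $T$ in Lemma \ref{L5}-(iii) so that $T>t_k$ and $(c-c')T>\nu$. Then there is no solution $t\ge T$ for small $\eps$. By Lemma \ref{L5}-(i) and \eqref{roots}, for small $\eps$ there are exactly $k$ solutions $t_{i,\eps}$ in $[0,T]$. They converge to the $t_i$, exceed $l_\eps^*-L_\eps$, and satisfy
\[
(-1)^{k-i}\big(c-F_\eps'(t_{i,\eps})\big)>0.
\]
Thus there are exactly $k$ EE, and they are ordered because $U^l$ increases with $l$. Since $N-l_\eps^*\to\nu/c$, the number $\RR_0-1$ has the sign of $\nu$.

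\smallskip
\noindent{\bf Step 3. Stability.} By Lemma \ref{L6}-(i), all these EE are nondegenerate, and those with $k-i$ odd are unstable. By Lemma \ref{L5}-(ii) and \eqref{roots}, each of them satisfies, for small $\eps$,
\[
\mu\le C_0k\sigma\le\mu_0\qquad\text{and}\qquad\cA\ge\frac{\sigma}{8C_0}\ge\frac\mu K.
\]
Lemma \ref{L6}-(ii) shows that those with $k-i$ even are stable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We have $d_{\rm low}\ge0$ by \cite[Theorem 2.3]{CS}, and $d_{\rm low}\le d^*(\beta)$ by \eqref{low} and \eqref{cubic}. For each $d_S\in(0,d^*(\beta))$, the construction above with $k=2$ gives $\gamma$ and $l$ with $F'(l)>c$, so that $d_{\rm low}>d_S$. This proves the first formula.

Integrating the first bound of \eqref{bounds} in $l$ gives $\int_\Omega\beta(l-U^l)\ge l^*\overline\beta$. Since $l-U^l>0$, it follows that $l-F(l)\ge l^*\overline\beta/\beta_{\max}$. Thus $\RR_0^{\rm low}\ge\overline\beta/\beta_{\max}$. For the converse we use two known facts: $\RR_0^{\rm low}\le\overline{(\gamma/\beta)}/l^*$ by \cite[Theorem 2.1]{CS}, and $l^*\to\overline\gamma/\overline\beta$ as $d_I\to\infty$ by \cite{Allen}. Take $\gamma=\eps\beta^{j+1}$. By \eqref{R0}, $l^*/\eps$ is the value of $l^*$ for the diffusion rate $d_I/\eps$ and the recovery rate $\beta^{j+1}$. Letting $\eps\to0$, we get
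\[
\inf_\gamma\RR_0^{\rm low}\le\overline\beta\;\overline{\beta^j}\big/\overline{\beta^{j+1}}.
\]
The right side tends to $\overline\beta/\beta_{\max}$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) An EE gives $N=\cN(l)\ge\delta l>\delta l^*$, so $\RR_0>\delta$.

\smallskip
(ii) Replacing $(\beta,N)$ by $(\beta/\tau,\tau N)$, $\tau>0$, multiplies each solution of \eqref{e1} by $\tau$ and preserves $\RR_0$. So we may choose $N$ freely.

\smallskip
\noindent{\bf Step 1. A sawtooth limit.} If $\rho=1$, let $y_0=1$ and $m=k$. Otherwise let $m=\lfloor k/2\rfloor$, and choose $y_0\in(\delta,\rho)$ if $\rho<1$ and $y_0>\rho$ if $\rho>1$. When $\rho\ne1$ it suffices to treat $k$ of the stated parity.

The function $\vartheta(l)=(1-y_0/l)/(1-\delta)$ increases from $0$ to $1$ on $(y_0,y_0/\delta)$. Choose $m$ points in this interval. If $\rho<1$, let the smallest of them be $1$. If $\rho\ge1$, adjoin $1$ as an extra point. Call the resulting points $1=l_1<\dots<l_r$. Since $\vartheta$ is increasing, there is a step function $\Theta$ as in Proposition \ref{PA} such that
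\[
\Theta(l_i-)<\vartheta(l_i)<\Theta(l_i+)
\]
at each of the $m$ chosen points. The function $\cN_0(l)=l(1-(1-\delta)\Theta(l))$ jumps down at $l_i$ across the interval $J_i=(\cN_0(l_i+),\cN_0(l_i-))$, of length $(1-\delta)l_i\theta_i$. We have $y_0\in J_i$ at the $m$ chosen points, and $J_1\subset(0,1)$.

Take the coefficients of Proposition \ref{PA} along a sequence $\eps\to0$. The corresponding functions $\cN_\eps(l)=l(1-(1-\delta)\Theta_\eps(l))$ converge to $\cN_0$ away from the points $l_i$, and $l^*_\eps\to1$. If $\rho=1$, take $N=l_\eps^*$. For small $\eps$, the intermediate value theorem gives a root of $\cN_\eps=N$ near each of the $k$ chosen points. These points exceed $1$, so there are at least $k$ EE. From now on $\rho\ne1$.

\smallskip
\noindent{\bf Step 2. An exact count.} Put $n_0=\sum_i\mathbf 1_{J_i}$. Choose an open interval $Y\ni y_0$ with $\rho\notin\overline Y$ and $\overline Y\subset(0,\infty)$ compact, on which $n_0=m$. Fix $R>\max\{l_r,\sup Y/\delta\}$. The function $\cN_\eps$ is Lipschitz on $[0,R]$ by \eqref{bounds}, and it is smooth except at $l_\eps^*$. Let $n_\eps(y)$ be the number of $l\in(0,R)$ with $\cN_\eps(l)=y$ and $\cN_\eps'(l)<0$. Since $\Theta_\eps<1$ and $\Theta_\eps'\ge0$, we have $(\cN_\eps')_-\le(1-\delta)l\Theta_\eps'$. By the area formula,
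\[
\int_{\mathbb R}n_\eps\,dy=\int_0^R(\cN_\eps')_-\,dl\le(1-\delta)\int_0^Rl\,\Theta_\eps'\,dl\ \longrightarrow\ (1-\delta)\sum_il_i\theta_i=\int_{\mathbb R}n_0\,dy.
\]
The limit follows from integration by parts and dominated convergence.

By Sard's theorem, almost every $y$ is a regular value of every $\cN_\eps$ and differs from every $l^*_\eps$. For such $y$ and small $\eps$, each $J_i$ containing $y$ yields a downward crossing near $l_i$. Thus $\liminf n_\eps\ge n_0$ a.e., and $\int(n_0-n_\eps)_+\to0$ by dominated convergence. Combined with the last display, this gives $n_\eps\to n_0$ in $L^1(\mathbb R)$. These functions are integer valued. Hence, for small $\eps$, there is a regular value $N\in Y$ with $n_\eps(N)=m$.

We have $\cN_\eps(0)=0$ and $\cN_\eps(l)\ge\delta l>N$ for $l\ge R$. Upward and downward crossings alternate, so $\cN_\eps=N$ has exactly $2m+1$ positive roots, all simple. On $[0,l_\eps^*]$ we have $\cN_\eps(l)=l$. For small $\eps$, this interval therefore contains one root if $\rho<1$ and none if $\rho>1$. So there are exactly $k$ EE, and they are nondegenerate by Lemma \ref{L6}.

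\smallskip
\noindent{\bf Step 3. Adjusting $\RR_0$.} For small $\eps$, the number $\rho$ lies strictly between $N/l_\eps^*$ and $1$. Replace $(\gamma,N)$ by $(\gamma+s\beta,N+s)$ with $s>0$. This replaces $l^*_\eps$ by $l_\eps^*+s$ and translates the graph of $\cN_\eps$ by $(s,s)$. It therefore preserves the number of EE and their nondegeneracy. The new BRN is $(N+s)/(l_\eps^*+s)$, which equals $\rho$ for a suitable $s$.
\end{proof}

\section{Appendix}

By Lemma \ref{L1}, $F(l)/l$ is nondecreasing, takes values in $[0,1)$, and vanishes for $l\le l^*$. The next result shows that, up to approximation, these are the only restrictions on the bifurcation curve of \eqref{e1}.

\begin{prop}\label{PA}
Let $|\Omega|=1$ and $d_I>0$. Let $1=l_1<\dots<l_r$, let $\theta_1,\dots,\theta_r>0$ with $\sum_i\theta_i<1$, and put $\Theta(l)=\sum_{l_i<l}\theta_i$. There are smooth positive $\beta_\eps,\gamma_\eps$ for which the number $l^*=l_\eps^*$ and the function $\Theta_\eps(l)=F(l)/l$ satisfy
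\[
l_\eps^*\to1\qquad\text{and}\qquad\Theta_\eps(l)\to\Theta(l)\quad\text{for every }l\in(0,\infty)\setminus\{l_1,\dots,l_r\}
\]
as $\eps\to0$.
\end{prop}

\begin{proof}
The function $w^l=U^l/l\in[0,1)$ solves the Neumann problem for
\begin{equation}\label{w}
d_I\Delta w+(l\beta(1-w)-\gamma)w=0.
\end{equation}
By Vitali's covering theorem, there are finitely many balls with disjoint closures in $\Omega$, divided into $r$ families of total measures $\theta_1,\dots,\theta_r$. For a ball $D$ of the $i$th family, with center $x_D$ and radius $R_D$, put
\[
l_D=l_i,\qquad h(x)=\int_{|x-x_D|}^{R_D}s^{1-n}\,ds,\qquad\mathcal W=|\nabla h|^2/h^2.
\]
On $D\setminus\{x_D\}$, the function $h$ is positive and harmonic, and $\mathcal W$ is smooth and bounded away from zero. We have the Hardy inequality (cf.\ \cite{DFP})
\begin{equation}\label{hardy}
\int_D\mathcal W\xi^2\le4\int_D|\nabla\xi|^2\qquad\text{for all }\xi\in H_0^1(D).
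\end{equation}
Indeed, $u=\min\{h,h_0\}$ is superharmonic for $0<h_0<\sup h$. Test $-\Delta u\ge0$ with $\xi^2/u$ for $\xi\in C_c^\infty(D)$, apply the Cauchy--Schwarz inequality, and let $h_0\uparrow\sup h$.

For small $\eps$, choose a smooth positive $\beta_\eps$ on $\overline\Omega$ such that, in each ball,
\[
\beta_\eps\le\frac{d_I\mathcal W}{4l_D},\qquad\text{with equality where }\eps\le h\le\sqrt\eps.
\]
Choose a smooth positive $\gamma_\eps$ which equals $\eps\beta_\eps$ on the set $\{h\ge\eps\}$ of each ball and is at least $\Gamma$ outside the balls. The constant $\Gamma=\Gamma(\eps)$ is fixed in the next step.

\smallskip
\noindent{\bf Step 1. Upper bounds.} Fix $\eps$ and $l$, and let $\Gamma\to\infty$. By \eqref{w},
\[
\int_\Omega\big[d_I|\nabla w^l|^2+\gamma_\eps(w^l)^2\big]\le l\int_\Omega\beta_\eps.
\]
So every weak $H^1$ limit $w$ of $w^l$ vanishes outside the balls. In each ball it belongs to $H_0^1(D)$ and satisfies $-d_I\Delta w\le l\beta_\eps w$. Testing with $w\ge0$ and using \eqref{hardy}, we get $\int_D|\nabla w|^2\le(l/l_D)\int_D|\nabla w|^2$. Thus $w=0$ in $D$ if $l<l_D$. The same compactness argument, applied to the normalized minimizers in \eqref{R0}, gives $\liminf_{\Gamma\to\infty}l^*\ge\min_Dl_D=1$.

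We can therefore fix $\Gamma$ so large that $l_\eps^*\ge1-\eps$, that $\int_Dw^{l_D-\eps}\le\eps$ for each ball $D$, and that the integral of $w^{1/\eps}$ outside the balls is at most $\eps$. Recall that $w^l$ is nondecreasing in $l$. So, for fixed $l$ and as $\eps\to0$, we have $w^l\to0$ in $L^1$ outside the balls and in each ball with $l_D>l$.

\smallskip
\noindent{\bf Step 2. Lower bounds.} Let $l>l_D$, and fix $b\in(\frac14,\frac{l}{4l_D})$ and $\eta\in(0,1)$. Consider the solution of
\[
g''+g'+bg(1-g)=0,\qquad g(0)=1-\eta,\quad g'(0)=0.
\]
Since $(e^sg')'=-be^sg(1-g)$, we have $g'<0$ for $s>0$ up to and including the first zero of $g$. Suppose that $g$ had no zero. Then it would decrease to a limit, which must be $0$. It would thus be a positive solution of $g''+g'+(b+o(1))g=0$ on a half-line. This contradicts Sturm's comparison theorem, because $b>1/4$. Let $T$ be the first zero of $g$, and put $f(s)=g(T-s)$. Then
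\[
f''-f'+bf(1-f)=0\ \text{ on }[0,T],\qquad f(0)=0<f'(0),\qquad f(T)=1-\eta,\quad f'(T)=0.
\]
For $\eps e^T\le\sqrt\eps$, define $\underline w=f(\log(h/\eps))$ on the part of $D$ where $\eps\le h\le\eps e^T$. Put $\underline w=1-\eta$ on the part of $D$ where $h\ge\eps e^T$, and $\underline w=0$ on the rest of $\Omega$. Where $\eps<h<\eps e^T$, we have
\[
d_I\Delta\underline w=d_I(f''-f')\mathcal W=-4bl_D\beta_\eps\,\underline w(1-\underline w).
\]
Hence, in both regions where $\underline w>0$,
\[
d_I\Delta\underline w+\big(l\beta_\eps(1-\underline w)-\gamma_\eps\big)\underline w\ge\beta_\eps\underline w\,\big((l-4bl_D)\eta-\eps\big)\ge0
\]
for small $\eps$. The function $\underline w$ is $C^1$ across $\{h=\eps e^T\}$, and its corner on $\{h=\eps\}$ adds a positive measure to $\Delta\underline w$. So it is a nonzero weak subsolution of \eqref{w}, lying below the supersolution $1$. It follows that $l>l_\eps^*$ and $w^l\ge\underline w$. Therefore $\liminf_{\eps\to0}\int_Dw^l\ge(1-\eta)|D|$.

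Since $\eta$ is arbitrary, $\int_Dw^l\to|D|$ whenever $l>l_D$. Taking a ball of the first family also gives $\limsup l_\eps^*\le1$. Together with Step 1, this proves the proposition.
\end{proof}

\end{document}
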